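# Simulation by shifts of finite type with strictly ergodic, weakly mixing fibres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durand and Romashchenko proved that every effective minimal (or quasiperiodic) $\mathbb Z^d$-subshift is simulated by a minimal (or quasiperiodic) $\mathbb Z^{d+1}$-shift of finite type. We prove that *every* nonempty effective $\mathbb Z^d$-subshift $A$ is simulated by a $\mathbb Z^{d+1}$-shift of finite type $B$ in which the extra shift is minimal, uniquely ergodic and weakly mixing on every fibre of $B\to A$. Hence $B$ has the same subsystems, invariant measures and equicontinuous factors as $A$. The theorem holds on $G\times\mathbb Z^2$ for every finitely generated group $G$ with decidable word problem, and it also covers non-expansive actions of $G$.

## 1. Introduction

Throughout, $G$ is a group with decidable word problem and a finite symmetric generating set $S$. We write $\Delta_r$ for the ball of radius $r$ about the identity in the left-invariant word metric.

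A subshift is *of finite type* (an SFT) if it is defined by finitely many forbidden patterns. It is *effective* if it is defined by a computably enumerable set of them. An *effective $G$-system* is a shift-invariant set $X\subseteq(\{0,1\}^{\mathbb N})^G$ that is effectively closed, meaning that its complement is a computably enumerable union of cylinders. Up to conjugacy, these are the effectively closed actions of $G$ on closed subsets of the Cantor set [BS, §2]. A system is *quasiperiodic* if every orbit closure is minimal, and *strictly ergodic* if it is minimal and uniquely ergodic.

An element $(\gamma,m',n')\in G\times\mathbb Z^2$ sends a configuration $x$ to $(g,m,n)\mapsto x(\gamma^{-1}g,m+m',n+n')$. Let $T$ be the shift by $(1_G,0,1)$. Following [DR], a $(G\times\mathbb Z^2)$-subshift *simulates* a $(G\times\mathbb Z)$-subshift $A$ if a letter-to-letter map sends it onto the set of configurations $(g,m,n)\mapsto a(g,m)$ with $a\in A$.

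### Previous results

- Hochman [H] proved that every effective $\mathbb Z^d$-system is a factor of a subaction of a $\mathbb Z^{d+2}$-SFT.
- Aubrun and Sablik [AS], and Durand, Romashchenko and Shen [DRS], proved that every effective $\mathbb Z^d$-subshift is simulated by a $\mathbb Z^{d+1}$-SFT.
- Barbieri and Sablik [BS] extended Hochman's theorem to semidirect products $\mathbb Z^2\rtimes G$. They deduced that $G\times\mathbb Z^2$ acts freely on some nonempty SFT. See [B, BSS] for other products, and [CGPV] for a recent general soficity criterion.

These theorems do not make the SFT minimal. The best results we know of that do are the following.

- Durand and Romashchenko [DR, Theorems 6 and 7] proved that an effective quasiperiodic $\mathbb Z^d$-subshift is simulated by a quasiperiodic SFT, and an effective minimal one by a minimal SFT. The two cases need different SFTs. Both have an odometer factor, so neither is ever totally minimal or weakly mixing. The theorems do not address invariant measures.
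- Gangloff and Sablik [GS] proved that a minimal effective $\mathbb Z$-action on the Cantor set is a factor of a subaction of a minimal $\mathbb Z^3$-SFT.

### New results

**Theorem 1.** *Let $A$ be a nonempty effective $(G\times\mathbb Z)$-subshift and $X$ a nonempty effective $G$-system. Let $(\gamma,m,n)$ act on $Y=A\times X$ by $(\gamma,m)$ on $A$ and by $\gamma$ on $X$. There are an SFT $B$ on $G\times\mathbb Z^2$ and a factor map $\pi:B\to Y$ such that:*

1. *the $A$-component of $\pi$ is given by a letter-to-letter map, so $B$ simulates $A$;*
2. *on every fibre $\pi^{-1}(y)$, the shift $T$ is minimal, uniquely ergodic, and weakly mixing for its invariant measure;*
3. *$G\times\mathbb Z^2$ acts freely on $B$.*

No dynamical assumption is made on $A$ or $X$, and either may be a single point.

**Corollary 2.** *For these $B$ and $\pi$:*

- (a) *$Y'\mapsto\pi^{-1}(Y')$ is a bijection between the subsystems of $Y$ and those of $B$.*
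- (b) *$\pi_*$ is an affine homeomorphism between the sets of invariant probability measures.*
- (c) *An invariant measure on $B$ is weakly mixing if and only if its image is. Every equicontinuous factor of $B$ factors through $\pi$.*
- (d) *Each of the following holds for $B$ if and only if it holds for $Y$: minimality, quasiperiodicity, existence of a dense orbit, unique ergodicity, and total minimality (minimality of every finite-index subgroup).*

Take $G=\mathbb Z^{d-1}$ and $X$ a point. The first two properties in (d) recover the two theorems of [DR], in the same dimension and from one construction. The rest of Corollary 2 goes beyond them. For example, an effective strictly ergodic, weakly mixing $\mathbb Z^d$-subshift is simulated by a strictly ergodic, weakly mixing $\mathbb Z^{d+1}$-SFT.

Taking $A$ a point extends the theorem of [GS] from $\mathbb Z$ to every $G$, with the same additional conclusions. Taking both $A$ and $X$ to be points strengthens the free SFTs that [BS] gives on direct products.

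**Corollary 3.** *$G\times\mathbb Z^2$ acts freely on a nonempty SFT on which the single shift $T$ is already minimal, uniquely ergodic and weakly mixing.*

Conclusion 1 of Theorem 1 forces $A$ to be effective. For recursively presented $G$, conclusion 3 forces the word problem to be decidable, by a theorem of Jeandel [J].

### Method

We use the self-simulating tilings of [DRS], and the idea from [DR] of "slots" in which every possible local behaviour is forced to occur. There are four further ingredients.

- Macro-tiles have widths that are powers of 2 and heights that are powers of 3, and $T$ moves obliquely through them. So every $T$-orbit visits every position in every level of the hierarchy.
- The wiring separates the address of a macro-tile from the other information it carries (Lemma 7).
- The slots are driven by an auxiliary subshift, the *clock*, built from a standard randomized distributed colouring algorithm. It stores $X$ by a Toeplitz-type coding, as in [BS]. For flows with minimal subactions without a finite-type requirement, see [BF].
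- A spacer argument in the style of Chacon [C] removes the eigenvalues.

No earlier simulation theorem is used in the proof.

## 2. Proof of Corollary 2 from Theorem 1

(a) A closed $T$-invariant set that meets a fibre contains it.

(b) Let $\nu_y$ be the $T$-invariant measure on $\pi^{-1}(y)$. By uniqueness, $y\mapsto\nu_y$ is continuous. It is also equivariant, because $T$ is central. So $\mu\mapsto\int\nu_y\,d\mu(y)$ is a continuous affine right inverse of $\pi_*$.

The $T$-ergodic averages of $f\in C(B)$ converge at each $x$ to $\nu_{\pi(x)}(f)$. By dominated convergence, every invariant $\nu$ equals $\int\nu_y\,d\pi_*\nu(y)$.

(c) A finite-dimensional invariant subspace of $L^2(\nu)$ is spanned by eigenfunctions of $T$. These are constant $\nu_y$-almost everywhere for almost every $y$, so the subspace is lifted from $Y$. This proves the first claim.

A continuous eigenfunction of $T$ is constant on every fibre, since $\nu_y$ has full support there. On an equicontinuous system such functions separate points, by the Peter–Weyl theorem. This proves the second claim.

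(d) By (a), the orbit closure of $x$ is the preimage of that of $\pi(x)$. With (b), this settles the first four properties.

Each $T^q$ with $q\ge1$ is minimal on each fibre, since otherwise the fibre would have a nontrivial finite cyclic factor. Every finite-index subgroup contains some $T^q$, so its closed invariant sets are unions of fibres. This settles total minimality. ∎

## 3. The clock

Let $\Lambda=\{0,\dots,4\}\times\{0,1\}$, and call the two components the *digit* and the *mark*. A *layer* is an element of $\Lambda^G$ with constant mark. On sequences of layers $\omega=(\omega(\cdot,n))_{n\in\mathbb Z}$ we again write $T$ for the shift.

Let $O=\mathbb Z_2\times\mathbb Z_3$ be the product of the 2-adic and 3-adic integers. Put $\hat T(\omega,o)=(T\omega,o+(1,2))$.

**Proposition 4.** *There are an effective $(G\times\mathbb Z)$-subshift $\Omega$ of sequences of layers and a continuous, $G$-equivariant, $T$-invariant surjection $\Omega\to X$, with fibres $\Omega_\xi$, such that:*

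- **(C1)** *$\hat T$ is strictly ergodic on $\Omega_\xi\times O$. Call its invariant measure $\mu_\xi$.*
- **(C2)** *For each finite $F\subset G$ and all large $\ell$, the words $\omega(g,n)\cdots\omega(g,n+\ell)$, $g\in F$, are pairwise distinct for all $\omega\in\Omega$ and $n\in\mathbb Z$.*
- **(C3)** *There are integers $t_k>0$ and $\sigma_k$ with two properties. First, $f\circ\hat T^{t_k}\to f$ in $L^2(\mu_\xi)$ for every $f\in L^2(\mu_\xi)$. Second, for large $k$, the sum of the marks of layers $0,\dots,t_k-1$ takes each of the values $\sigma_k$ and $\sigma_k+1$ with probability at least $1/4$.*

### 3.1 Recolouring

Let $\mathrm{Col}(R,C)$ be the set of maps $c:G\to[C]=\{1,\dots,C\}$ that give different colours to distinct points at distance at most $R$. By greedy colouring, it is nonempty if $C\ge|\Delta_R|$.

**Lemma 5.** *Given $R\ge1$, $C\ge2|\Delta_R|$, $r\ge0$ and a rational $\varepsilon>0$, one can compute $R'\ge\max(R,2r)$ with the following property. For every $C'$ one can compute a set $D$, whose size is a power of $C$, and sliding block maps $\rho_\delta:\mathrm{Col}(R',C')\to\mathrm{Col}(R,C)$, $\delta\in D$, such that for all $c,c'\in\mathrm{Col}(R',C')$:*

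- (i) *every $c_0\in\mathrm{Col}(R,C)$ agrees on $\Delta_r$ with some $\rho_\delta(c)$;*
- (ii) *for uniformly random $\delta$, the laws of $\rho_\delta(c)|_{\Delta_r}$ and $\rho_\delta(c')|_{\Delta_r}$ are within $\varepsilon$ in total variation.*

*Proof.* Choose $J\ge1$ with $|\Delta_r|2^{-J}\le\varepsilon$. Put $R'=2(r+JR)$ and $D=[C]^{[C']\times[J]}$. Define $\rho_\delta(c)$ in two phases.

- In round $j=1,\dots,J$, each uncoloured $g$ proposes $\delta(c(g),j)$. It keeps this colour unless another point within distance $R$ already has it or is now proposing it.
- Then, for $i=1,\dots,C'$ in turn, each uncoloured $g$ with $c(g)=i$ takes the least colour not yet used within distance $R$.

Points that act simultaneously in the second phase are more than $R$ apart. So $\rho_\delta$ is a sliding block map into $\mathrm{Col}(R,C)$.

The map $c$ is injective on $\Delta_{r+JR}$, so the proposals on this ball can be prescribed freely. For (i), make the first proposals agree with $c_0$ on $\Delta_{r+R}$.

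For (ii), the proposal lists on $\Delta_{r+JR}$ are independent and uniform, whatever $c$ is. They determine the partial colouring of $\Delta_r$ after the first phase. In each round fewer than $C/2$ colours are blocked at any given point. So, with probability at least $1-|\Delta_r|2^{-J}$, the first phase colours all of $\Delta_r$. Coupling the proposals for $c$ and $c'$ gives (ii). ∎

### 3.2 Construction of $\Omega$

We define computable integers $R_k,r_k$ and computable powers of five $M_k$ and $C_k\ge2|\Delta_{R_k}|$. For $\xi\in X$ and $c\in\mathrm{Col}(R_k,C_k)$ we define a *$k$-block* $b_k(\xi,c)$, which is a word of $M_k-1$ layers. It is a computable, $G$-equivariant function of $(\xi,c)$. Its entries at $g$ depend only on $\xi(g)$ and $c|_{g\Delta_{r_k}}$, and its marks do not depend on $(\xi,c)$.

Start with $R_0=M_0=1$, $r_0=0$ and the empty word. Given level $k$, apply Lemma 5 with
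$$R=R_k,\qquad C=C_k,\qquad r=k+r_k,\qquad \varepsilon=1/(k+1).$$
Put $R_{k+1}=R'$ and take $C'=C_{k+1}$.

A *seed* is a pair $(\delta,f)$ with $\delta\in D$ and $f:[C_{k+1}]\to\{0,\dots,4\}$. Let $Q_k$ be the square of the number of seeds. It is a power of five. An Euler circuit in the complete directed graph with loops gives a $Q_k$-periodic sequence of seeds $(\delta_t,f_t)$ in which each ordered pair of seeds occurs consecutively once per period.

Put $K_k=6^kQ_k$. Choose a power of five $q_k\ge10(k+1)K_k$, and put $M_{k+1}=q_kM_k$. Define
$$b_{k+1}(\xi,c)=\beta_0\,s_1\,\beta_1\,s_2\cdots s_{q_k-1}\,\beta_{q_k-1},\qquad \beta_t=b_k(\xi,\rho_{\delta_t}(c)).$$
Each *separator* $s_t$ is a single layer. The digit of $s_1$ at $g$ is the $k$-th bit of $\xi(g)$. For $t\ge2$, the digit of $s_t$ at $g$ is $f_t(c(g))$. The mark of $s_t$ is:

- $0$ in the first third, $t\le q_k/3$;
- $1$ exactly when $K_k\mid t$ in the middle third, $q_k/3<t\le2q_k/3$;
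- $1$ in the last third.

Let $r_{k+1}$ be $r_k$ plus a common radius of the maps $\rho_\delta$.

A *$k$-decomposition over $\xi$* writes a bi-infinite sequence as an alternation of blocks $b_k(\xi,c)$, with $c$ varying, and arbitrary single layers called *joints*. Let $\Omega_\xi$ be the set of sequences having a $k$-decomposition over $\xi$ for every $k$, and put $\Omega=\bigcup_{\xi\in X}\Omega_\xi$.

### 3.3 Proof of Proposition 4

A $(k+1)$-decomposition refines to a $k$-decomposition. So $\Omega_\xi$ is a decreasing intersection of nonempty compact sets.

The pairs $(\xi,\omega)$ admitting a $k$-decomposition form the computable image of an effectively closed compact set of parameters, uniformly in $k$. The parameters are $\xi$, the offset, the colourings and the joints. Computable images and uniform intersections of effectively closed compact sets are effectively closed. Hence $\Omega$ is an effective subshift.

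In a $k$-decomposition, the marks are constant on every residue class modulo $M_k$, except possibly that of the joints. In one obtained by refining a $(k+1)$-decomposition, the joints carry both marks. So for $\omega\in\Omega$ the positions of the joints are unique, and they can be read from any $2M_{k+1}$ consecutive layers. The separators $s_1$ then determine $\xi$ continuously. This gives the map $\Omega\to X$.

**(C2).** Suppose $F\subseteq\Delta_k$. Every $c\in\mathrm{Col}(R_{k+1},C_{k+1})$ is injective on $F$. So the separators of every $(k+1)$-block display all digit patterns on $F$, and any $\ell\ge2M_{k+1}$ works.

**(C1).** By the Chinese remainder theorem, the rotation of $O$ by $(1,2)$ is an inverse limit of cyclic rotations of orders $q=6^j$. The product of $(\Omega_\xi,T)$ with such a rotation is a tower of constant height over $(\Omega_\xi,T^q)$. It therefore suffices to prove that $T^q$ is strictly ergodic on $\Omega_\xi$.

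Fix a pattern $P$ on $F\times I$, where $I$ is an interval. By occurrences of $P$ we mean occurrences on translates of $F\times I$ in the $\mathbb Z$-direction. Take $k\ge j$ with $F\subseteq\Delta_k$ and $|I|<M_k$.

*Minimality.* If $P$ occurs in $\Omega_\xi$, it occurs in a word $b_k(\xi,c')\,s\,b_k(\xi,c'')$, where $s$ is a layer. Consider any block $b_{k+1}(\xi,c)$. By Lemma 5(i) and the injectivity of $c$ on $F$, the word $\beta_{t-1}s_t\beta_t$ has the same digits over $F$ for all $t\ge2$ in some residue class modulo $Q_k$.

Since $Q_kM_k$ is prime to $q$, we can choose such a $t$ with $tM_k$ in any prescribed class modulo $q$. We can do so in the first or the last third, according to the mark of $s$. Thus $P$ occurs in every $(k+1)$-block at every position modulo $q$.

*Unique ergodicity.* Let $\mathrm{fr}_k(c')$ be the frequency of $P$ in $b_k(\xi,c')$. It depends only on $c'|_{\Delta_{k+r_k}}$. Among any $K_k$ consecutive values of $t$, the pair $(\delta_t,\ tM_k\bmod q)$ is equidistributed on $D\times\mathbb Z/q$. So the frequency of $P$ in $b_{k+1}(\xi,c)$ along any residue class modulo $q$ is
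$$\frac1{|D|}\sum_{\delta\in D}\mathrm{fr}_k(\rho_\delta(c)),$$
up to an error bounded by a constant times $q|I|/M_k+K_k/q_k$.

This error tends to $0$. By Lemma 5(ii), the displayed average varies by at most $1/(k+1)$ with $c$. Letting $k\to\infty$, we see that the $T^q$-frequency of $P$ exists and is the same in all $\omega\in\Omega_\xi$.

**(C3).** Put $t_k=K_kM_k$. Since $6^k\mid t_k$, we have $t_k(1,2)\to0$ in $O$. Under $\mu_\xi$, the position of layer $0$ relative to the joints of the $(k+1)$-decomposition is uniform.

With probability tending to $1$, a fixed interval $I$ and its translate $I+t_k$ occupy the same place in sub-blocks $\beta_t$ and $\beta_{t+K_k}$ of one $(k+1)$-block. These sub-blocks are equal. This proves the first property for locally constant $f$, and hence for all $f$ by density.

The interval $[0,t_k)$ meets each residue class modulo $M_k$ exactly $K_k$ times. So the layers that are not joints of the $k$-decomposition contribute a constant number $\sigma_k$ of marks. With probability $1/3-o(1)$, the $K_k$ joints are all separators in a first third, and they contribute $0$. With probability $1/3-o(1)$, they all lie in a middle third, and they contribute $1$. ∎

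## 4. The self-simulating tiling

In Sections 4 and 5 we use the skew coordinates
$$z=(z_1,z_2)=(m+n,\ m+2n),\qquad m=2z_1-z_2,\qquad n=z_2-z_1.$$
Thus $T$ is translation by $(1,2)$. Rows, columns, directions and the unit vectors $e_1,e_2$ all refer to $z$. A *plane* is a set $\{g\}\times\mathbb Z^2$. A *cell* is a position $z$, considered in all planes at once.

For a large integer $N$, fixed in §4.5, put
$$\lambda_k=100^{k+1}N,\quad w_k=2^{\lambda_k},\quad h_k=3^{\lambda_k},\quad W_k=\prod_{j<k}w_j,\quad H_k=\prod_{j<k}h_j.$$
Let $P_k=\mathbb Z/w_k\times\mathbb Z/h_k$, identified with $[0,w_k)\times[0,h_k)$. When $k$ is fixed, write $u=2^{\lambda_k/100}$. Since $\sum_{j<k}\lambda_j\le\lambda_k/99$,
$$W_k\le H_k\le u^2,\qquad u^{100}=w_k\le h_k.\tag{1}$$

### 4.1 States and types

Let $\Sigma$ be the product of the alphabet of $A$ with $\Lambda$. Put
$$\Sigma'=\Sigma\sqcup\{0,1\},\qquad V=\Sigma\times\Sigma'\times(\Sigma')^S,\qquad\Gamma=V\sqcup\{0,1\}.$$
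In each plane, a cell carries a *data letter* in $\Sigma$, a *message* in $\Sigma'$, and a *signal* in $\Gamma$ on each of its four sides.

The *view* of a cell in plane $g$ is the element of $V$ consisting of its data letter and message in plane $g$ and its messages in the planes $gs$, $s\in S$. Its *state* in plane $g$ consists of this view and its four signals.

There are finitely many *types*, each allowing certain states.

- Each nonempty relation $\mathcal R\subseteq\Gamma^4$ is a *plain* type. It requires the signals to lie in $\mathcal R$ and the message to be $0$. The *content* of such a cell in a plane is its quadruple of signals, an element of $\mathcal R$.
- The *terminal* type requires the upper signal to equal the view and the other three signals to be $0$. The *content* of a terminal in a plane is its message.

If a cell has the same type in all planes, its state in plane $g$ is determined by that type, its data letter in plane $g$, and its contents in the planes $g$ and $gs$, $s\in S$.

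We shall assign a type $\tau_k(p)$ to each $p\in P_k$. A *level-$k$ configuration* gives every cell, in every plane, a data letter, a message, four signals and an *address* in $P_k$, subject to three local rules.

- **(L1)** In each plane, adjacent cells have equal signals on their common side.
- **(L2)** A cell has the same address in all planes. Moving by $e_i$ adds $e_i$ to the address.
- **(L3)** In each plane, the state of a cell with address $p$ is allowed by $\tau_k(p)$.

### 4.2 Probes

Fix enumerations of forbidden patterns for $A$ and for $\Omega$, with supports translated into $G\times\mathbb N$.

For $\ell\ge0$ we define a *gadget* $\Psi_\ell$. It is a finite list of cells, called *probes*, together with constraints on their signals that are imposed in each plane. Each probe has a prescribed type and a prescribed *line*. A line is one of the equations $m=r$ or $n=r$, with $0\le r\le\ell$. The constraints can refer to the view of a terminal, since that is its upper signal.

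**(G1)** For each line $L$ and each word $w$ over $S$ of length at most $\ell$, there is a terminal $[L,w]$ on $L$. The message of $[L,\emptyset]$ must be its data letter. The message of $[L,sw]$ must be the $s$-entry of the view of $[L,w]$.

By induction on the length of $w$, (G1) says exactly that the message of $[L,w]$ in plane $g$ is the data letter of $[L,\emptyset]$ in plane $gw$. In a given plane, let $\alpha(w,r)$ be the first component of the message of $[m=r,w]$. Let $\eta(w,r)$ be the second component of the message of $[n=r,w]$. We regard $\alpha$ and $\eta$ as patterns on $\Delta_\ell\times[0,\ell]$.

**(G2)** *The test.* The pattern $\alpha$ extends none of the first $\ell$ forbidden patterns of $A$, and $\eta$ extends none of the first $\ell$ forbidden patterns of $\Omega$.

**(G3)** For each type $\tau$ and each map $f$ from $\Lambda^{\ell+1}$ to the possible contents for $\tau$, there are two *twin slots*. These are probes of type $\tau$ on the line $n=0$. The content of each must be $f(\eta(\emptyset,0),\dots,\eta(\emptyset,\ell))$.

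Given the data in all planes, (G1) and (G3) have exactly one solution. Its signals in plane $g$ depend only on data in the planes $g\Delta_{\ell+1}$. So (G2) is a condition on the data alone.

Fix an algorithm that writes out $\Psi_0,\Psi_1,\dots$, with the constraints in the clausal form of §4.3. Let $\Psi_{\ell(k)}$ be the last one completed within $k$ steps; if there is none, use the empty gadget. Then $\ell(k)\le k$ and $\ell(k)\to\infty$.

The *level-$k$ probes* are those of $\Psi_{\ell(k)}$ together with $3\lambda_{k+1}$ *extra terminals* on the line $n=0$. For large $N$ there are at most $u$ of them. Give the $t$-th probe, $t\ge1$, the address $(i,j)$ for which
$$tu^7\le i<tu^7+H_k\quad\text{and}\quad z=(iW_k,jH_k)\text{ satisfies the equation of its line.}\tag{2}$$
The equation is $2iW_k-jH_k=r$ or $jH_k-iW_k=r$. Since $\gcd(2W_k,H_k)=1$, there is exactly one such $(i,j)$. By (1), we have $u^4<i,j<u^9$, and the columns of different probes are far apart.

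Write $p\in P_k$ as a binary word $\mathrm{bin}(p)$ of length $3\lambda_k$. Put $\mathrm{code}_k(p)=0\,\mathrm{bin}(p)$, with one exception: the code of the second of two twin slots is the bitwise complement of the code of the first. The map $\mathrm{code}_k$ is injective.

### 4.3 The formula

We use variables with values in $\Gamma$. A *clause* is a disjunction of literals "$y\in U$", one for each variable $y$, where $U\subseteq\Gamma$. If $U=\emptyset$, the clause does not *involve* $y$. Every constraint on finitely many variables is a conjunction of clauses involving only those variables. Boolean variables are confined to $\{0,1\}$ by one clause each.

We use the Cook–Levin tableau in its usual form. Consider a deterministic one-tape machine $\mathcal M$, a fixed input prefix, and given numbers of further input bits and of output bits. Let $L$ be the total of these three lengths, and let $u\ge L$ be a time bound. There is a Boolean formula in clausal form with these properties:

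- It has at most $\mathrm{poly}(|\mathcal M|)\,u^2$ variables and clauses.
- Values of the input and output variables extend to a solution exactly when $\mathcal M$ accepts that input within $u$ steps with that output. The extension is then unique.
- The numbers of variables and clauses, and the literal of a given variable in a given clause, are computable in time polynomial in $|\mathcal M|+L+\log u$.

Fix a machine $\mathcal M$ for now. The formula $\Phi_k$ has the following variables:

- five *state variables* $v,y_1^-,y_1^+,y_2^-,y_2^+$, standing for a view and for left, right, lower and upper signals;
- a fixed number of bits $\theta$, naming a type;
- $3\lambda_{k+1}$ bits $p$, and four words $\kappa_1^\pm,\kappa_2^\pm$ of $3\lambda_{k+1}+1$ bits each;
- four variables for the signals of each level-$k$ probe;
- auxiliary tableau variables.

Its clauses express the following conditions.

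- **(F1)** The state variables form a state allowed by the type $\theta$.
- **(F2)** On input $(\mathcal M,N,k+1,p)$, the machine $\mathcal M$ accepts within $u$ steps with output $(\theta,\kappa_1^-,\kappa_1^+,\kappa_2^-,\kappa_2^+)$.
- **(F3)** For each $t$, all messages in the view of the $t$-th extra terminal equal the $t$-th bit of $p$.
- **(F4)** The constraints of $\Psi_{\ell(k)}$ hold.

The clauses of (F1) involve only the state variables and $\theta$. No other clause involves a state variable. If $N$ is large in terms of $\mathcal M$, then for every $k$ the formula has at most $u^3$ variables and clauses.

### 4.4 The layout

We draw $\Phi_k$ in the rectangle $P_k$. The clauses get the rows $10,\dots,c$, one each.

The *horizontal pairs* of variables are $(y_1^-,y_1^+)$ and the pairs of corresponding bits of $(\kappa_1^-,\kappa_1^+)$. *Vertical pairs* are defined likewise with index 2. Each variable gets its own column:

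- The state variables get columns $0,\dots,4$, in the order listed. The bits of $\theta$ get columns $5,\dots,b$.
- The four variables of the probe at $(i,j)$ get columns $i-1,\dots,i+2$.
- The remaining variables get regularly spaced columns between $b+5$ and $u^4$. Each pair gets adjacent columns, with the minus variable first. Different pairs are at least four columns apart.

Each variable has a *wire*, which is a path of cells that may end on the boundary of the rectangle. A wire *uses* the cell sides that it crosses, including a boundary side on which it ends. It contains the segment of its column from row $9$ to row $c+1$, and is extended as follows.

1. The wire of $v$ continues down to the *corner* $(0,0)$.
2. The wires of a horizontal pair continue vertically to a private row. This is row $2$ for $(y_1^-,y_1^+)$, and row $c+4t$ for the $t$-th pair of bits, $t\ge1$. Along that row, the minus wire runs to the left boundary and the plus wire runs to the right boundary.
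3. For a vertical pair in columns $i,i+1$, the minus wire continues down to the lower boundary. The plus wire continues to $(i+1,c+2)$, steps to $(i,c+2)$, and runs up to the upper boundary.
4. The four wires of the probe at $(i,j)$ continue upwards and enter it from the left, from below, from the right and from above, respectively. The last one passes through $(i+2,j+1)$, $(i+1,j+1)$ and $(i,j+1)$.

All clause rows and private rows lie below row $u^4$, and hence below the probes. No side is used by two wires. Each wire crosses each clause row exactly once, vertically, in its own column.

Define $\tau_k$ as follows. The corner is a terminal, and each probe has its prescribed type. Every other cell has the plain type that expresses these conditions on its four sides:

- Sides used by the same wire carry equal signals.
- In a clause row, the left signal in column $0$ is $0$, and the left signal in column $w_k-2$ is $1$.
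- In a clause row and a column $i<w_k-2$, the right signal is $1$ if the left signal is $1$, or if a wire crosses the cell with a value satisfying its literal in this clause. Otherwise the right signal is $0$.
- All other sides carry $0$.

Thus each wire carries one value, and each clause row carries the partial disjunctions of its clause. The conditions can be met exactly when the values satisfy $\Phi_k$, and the values then determine all signals. The last column and the last row of the rectangle carry only zeros and straight pieces of outgoing plus wires.

### 4.5 Closing the self-reference

Consider the following algorithm. On input $(\mathcal M,N,k,p)$, it rejects unless $p$ is the binary word of an element of $P_k$. Otherwise it accepts and outputs
$$\tau_k(p),\quad\mathrm{code}_k(p),\quad\mathrm{code}_k(p+e_1),\quad\mathrm{code}_k(p),\quad\mathrm{code}_k(p+e_2),$$
where $\tau_k$ is built from $\mathcal M$ and $N$ as above. If the size bounds fail, it rejects.

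This algorithm never runs $\mathcal M$. It runs the gadget enumeration for $k$ steps, lists the probes and pairs, does arithmetic on numbers with $O(\lambda_k)$ bits, and looks up at most one literal. So its running time is polynomial in $|\mathcal M|+\lambda_k$.

Now let $\mathcal M$ be a one-tape machine implementing this algorithm in polynomial time. Since $\lambda_{k+1}=100\lambda_k$, its running time on $(\mathcal M,N,k+1,p)$ is bounded by a fixed polynomial in $\lambda_k$. Choose $N$ so large that, for every $k$, this is at most $2^{\lambda_k/100}$ and all the size bounds hold. Then (F2) is equivalent to
$$p\in P_{k+1},\quad\theta=\tau_{k+1}(p),\quad\kappa_i^-=\mathrm{code}_{k+1}(p),\quad\kappa_i^+=\mathrm{code}_{k+1}(p+e_i),\tag{3}$$
with the auxiliary variables uniquely determined.

### 4.6 Macro-cells

A *level-$k$ macro-cell* is a pattern on $G\times[0,w_k)\times[0,h_k)$ in which the cell $(i,j)$ has address $(i,j)$ and the rules hold internally. Its *parent* is a level-$(k+1)$ cell. In each plane, the parent has the address $p$ and the signals $y_i^\pm$ read from the wires, and the data letter and message of the corner.

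Call a single cell *valid* if it has the same address in all planes and satisfies (L3).

**Lemma 6.**

- (a) *Fix the data letters on the rectangle in all planes. If they fail the test (G2) in some plane, there is no macro-cell with these data. Otherwise, taking parents is a bijection from the macro-cells with these data onto the valid level-$(k+1)$ cells that have the corner's data letters.*
- (b) *Two adjacent macro-cells satisfy (L1) along their common side if and only if their parents satisfy (L1) and (L2).*
- (c) *In plane $g$, the values of all variables other than the state variables are determined by the parent's address and the macro-cell's data in the planes $g\Delta_{k+1}$. Together with the parent's state in plane $g$, this address and these data determine all states of the macro-cell in plane $g$.*

*Proof.* By §4.4, a macro-cell amounts to a choice of contents for the corner and the probes in all planes, together with a solution of $\Phi_k$ in each plane that agrees with their signals.

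Condition (F3) says that $p$ is the same in planes $g$ and $gs$, and hence in all planes. It also determines the contents of the extra terminals. The variables in (F2) are determined by $p$. By §4.2, (F4) has one solution if the data pass the test, and none otherwise.

The wire of $v$ carries the corner's view, which is the parent's view. So the only remaining choices are $p$, the parent's signals and the parent's messages. By (3), the only remaining condition, (F1), is (L3) for the parent. This proves (a).

The same description proves (c). Indeed, the view of a terminal is its upper signal, and the view of a plain cell consists of its data letter and zeros.

For (b), the wires on the common side line up, and all other signals there are $0$. So matching in direction $e_i$ means that $y_i^+$ and $\kappa_i^+$ of the first macro-cell equal $y_i^-$ and $\kappa_i^-$ of the second. Now use (3) and the injectivity of $\mathrm{code}_{k+1}$. ∎

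A level-$k$ configuration therefore splits uniquely into macro-cells, and their parents form a level-$(k+1)$ configuration.

Below, *nearby data* means the data letters on a finite set that depends only on the level, plane and positions under discussion.

**Lemma 7.** *Consider a $2\times2$ block of cells in a level-$k$ configuration. Let its upper right cell have address $(i,j)$ and lie in a macro-cell whose parent $\Pi$ has address $p$. Fix $(i,j)$ and a plane $g$.*

- (A) *If $i\ge b+2$ and $j\ge4$, the four states in plane $g$ are determined by $p$ and nearby data.*
- (B) *Otherwise, they are determined by nearby data, the type of $\Pi$, the state of $\Pi$ in plane $g$, and at most one bit of $\mathrm{code}_{k+1}(p)$. The index of this bit depends only on $(i,j)$.*

*Proof.* (A) The block lies in one macro-cell, to the right of column $b$ and above row $2$. So it meets no wire of a state variable.

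In this region, the rows of the clauses in (F1) carry fixed signals, because these clauses are satisfied by variables in columns at most $b$. The other clauses involve no state variable. Now apply Lemma 6(c).

(B) The block contains no probe. Its views therefore consist of data letters and zeros, except at the corner, whose view is that of $\Pi$.

A cell of the block outside the macro-cell of $\Pi$ lies in the last row or column of a neighbouring macro-cell. It carries only zeros or the continuation of a minus wire of the macro-cell of $\Pi$. We regard such a continuation as part of that wire.

If $i\le b+1$, the block meets only wires of state variables and of $\theta$, clause rows, and at most one wire of $\kappa_1^-$. The partial disjunctions in these columns depend only on the state variables and $\theta$.

If $i\ge b+2$ and $j\le3$, the block meets at most the wire of $y_1^+$ and one wire of $\kappa_2^-$.

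In both cases the claim follows from (3). ∎

## 5. Strictly ergodic fibres

Let $B_0$ be the set of level-$0$ configurations whose data letter at $(g,m,n)$ has the form $(a(g,m),\omega(g,n))$ for some arrays $a$ and $\omega$. This condition is local, so $B_0$ is an SFT.

By Lemma 6, each $x\in B_0$ determines a configuration of every level $k$. A level-$k$ cell occupies a $W_k\times H_k$ rectangle of $x$, and its data letter is that of $x$ at the rectangle's lower left corner. These corners form a coset
$$-o_k+(W_k\mathbb Z\times H_k\mathbb Z).$$
The residues $o_k$ define a point $o(x)\in O$ that depends continuously on $x$. Shifting $x$ by $z$ adds $z$ to $o(x)$, and shifting by $G$ does not change it. The residue $o_{k+1}$ determines the positions and addresses of all level-$k$ cells.

Iterating Lemma 6(c) gives the following fact.

**(D)** *The pattern of $x$ in plane $g$ on the rectangle of a level-$k$ cell is determined by that cell's address, its state in plane $g$, and nearby data.*

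**Lemma 8.** *The pairs $(a,\omega)$ occurring in $B_0$ are exactly those in $A\times\Omega$.*

*Proof.* Suppose the corner of a level-$(k+1)$ cell has original coordinates $(m_0,n_0)$. By (2) and (G1), the gadget in the corresponding macro-cell reads, in plane $g$,
$$\alpha(w,r)=a(gw,m_0+r),\qquad\eta(w,r)=\omega(gw,n_0+r).\tag{4}$$
Since $\gcd(2W_{k+1},H_{k+1})=1$, each of $m_0$ and $n_0$ takes every integer value as the cell varies. As $\ell(k)\to\infty$, every forbidden pattern is tested at every position. So $a\in A$ and $\omega\in\Omega$.

Conversely, data coming from $A\times\Omega$ pass all tests. Place a $W_k\times H_k$ rectangle with the origin near its centre. Regard it as a level-$k$ cell with address $(w_k-1,h_k-1)$ and with all signals and messages $0$. This cell is valid.

Applying Lemma 6(a) and (b) $k$ times gives a level-$0$ pattern on this rectangle, in all planes, that obeys the rules and has the prescribed data. Let $k\to\infty$ and use compactness. ∎

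Fix $(a,\xi)\in Y$. Let $Z$ be the set of $x\in B_0$ whose first data array is $a$ and whose second, $\omega$, lies in $\Omega_\xi$. It is nonempty, compact and $T$-invariant. The continuous map
$$\varphi:Z\to\Omega_\xi\times O,\qquad\varphi(x)=(\omega,o(x)),$$
satisfies $\varphi T=\hat T\varphi$. By (C1) it is onto.

**Proposition 9.** *$(Z,T)$ is minimal.*

*Proof.* Let $x\in Z$ with $\varphi(x)=(\omega,o)$, and let $F\subset G$ and $E\subset\mathbb Z^2$ be finite. We find a nonempty open set $U\subseteq\Omega_\xi\times O$ such that every $x'\in\varphi^{-1}(U)$ agrees with $x$ on $F\times E$. By (C1), every $T$-orbit in $Z$ meets $\varphi^{-1}(U)$, so this proves minimality.

Put $F'=F\cup FS$. Choose $k$ so large that $E$ lies in a $2\times2$ block of level-$k$ cells of $x$, and that (C2) holds for $F'$ with $\ell=\ell(k+1)$. Let $\Pi$ and $p$ be as in Lemma 7 for this block.

In case (A), the pattern on $F\times E$ is determined by $o_{k+2}$ and finitely many data letters, by Lemma 7 and (D). So a small neighbourhood of $(\omega,o)$ serves as $U$.

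In case (B), let $\tau$ be the type of $\Pi$, and let $n_0$ be the $n$-coordinate of its corner. By (C2), there is a map $f$ from $\Lambda^{\ell+1}$ to the contents for $\tau$ such that
$$f\big(\omega(g,n_0),\dots,\omega(g,n_0+\ell)\big)=\text{the content of }\Pi\text{ in plane }g\qquad(g\in F').$$
Among the level-$(k+1)$ probes there are twin slots for $(\tau,f)$. Their codes are complementary. So one of them, with address $p'$, has a code that agrees with $\mathrm{code}_{k+1}(p)$ in the bit specified by Lemma 7(B).

Let $U$ be the set of $(\omega',o')$ such that:

- $o'_{k+1}=o_{k+1}$;
- $o'_{k+2}$ gives the address $p'$ to the level-$(k+1)$ cell $\Pi'$ occupying the rectangle of $\Pi$;
- $\omega'$ agrees with $\omega$ on $F'\times[n_0,n_0+\ell]$, and on the finite set needed to apply Lemma 7(B) and (D) to the block in the planes $F$.

This set is open and nonempty. Let $x'\in\varphi^{-1}(U)$. In $x'$, the cell $\Pi'$ is a slot for $(\tau,f)$. Slots lie on the line $n=0$, so the corner of the level-$(k+2)$ cell containing $\Pi'$ also has $n$-coordinate $n_0$.

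By (4) and (G3), $\Pi'$ has the same contents as $\Pi$ in the planes $F'$. It has the same type and the same data letters there, so it has the same states in the planes $F$. The relevant code bit is also the same. By Lemma 7(B) and (D), $x'$ agrees with $x$ on $F\times E$. ∎

**Proposition 10.** *$(Z,T)$ is uniquely ergodic, and $\varphi$ is a measure-theoretic isomorphism onto $(\Omega_\xi\times O,\hat T,\mu_\xi)$.*

*Proof.* Let $O'$ be the Borel set of those $o$ for which, for infinitely many $k$, the level-$k$ cell containing the origin has an address $(i,j)$ with
$$b+2\le i\le w_k-2,\qquad4\le j\le h_k-2.$$
Under Haar measure this address is uniform on $P_k$. The probability of the condition therefore tends to $1$, and $O'$ has full measure.

For such a $k$, Lemma 7(A) applies to all four $2\times2$ blocks containing that cell. By (D), $\varphi(x)$ determines $x$ on the surrounding $3\times3$ block of level-$k$ cells, in every plane. These blocks exhaust $\mathbb Z^2$.

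So $\varphi$ is injective over $\Omega_\xi\times O'$. By the Lusin–Souslin theorem it is a Borel isomorphism there. Every $T$-invariant measure on $Z$ projects to $\mu_\xi$, whose $O$-marginal is Haar measure. Both claims follow. ∎

## 6. Weak mixing and the end of the proof

Return to the coordinates $(g,m,n)$, and call the sets $G\times\mathbb Z\times\{n\}$ layers as well. In a configuration of $B_0$, each layer has a constant mark.

After each layer with mark $1$, insert a *spacer* layer that carries the new symbol $(*,a(g,m))$ at $(g,m)$. Let $B$ be the set of all shifts of the resulting configurations. It is defined by the following rules:

- Being starred is constant on each layer.
- The site $(g,m,n+1)$ is starred exactly when $(g,m,n)$ is unstarred and has mark $1$.
- The $A$-letter does not depend on $n$.
- The local rules of $B_0$ hold when starred layers are skipped.

No two spacers are adjacent, so these rules are local and $B$ is an SFT.

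Deleting the spacers recovers $a$, and recovers $\omega$ up to a shift. It therefore recovers $\xi$. This defines a continuous equivariant map $\pi:B\to Y$, which is onto by Lemma 8. It satisfies conclusion 1 of Theorem 1.

**Conclusion 2.** Write $T_0$ for the shift $T$ on $Z$, and $\chi(x)$ for the mark of layer $0$ of $x\in Z$. The fibre $\pi^{-1}(a,\xi)$ is the tower over $(Z,T_0)$ with the continuous height function $1+\chi$. It is strictly ergodic by Propositions 9 and 10.

Let $f$ be a measurable eigenfunction of the tower, with eigenvalue $\zeta$. By ergodicity we may assume $|f|=1$. On the base $Z$ we have $f\circ T_0=\zeta^{1+\chi}f$, and hence
$$f\circ T_0^{t_k}=\zeta^{\,t_k+\chi_k}f,\qquad\text{where }\chi_k=\sum_{0\le n<t_k}\chi\circ T_0^n.$$
By Proposition 10 and (C3), the left side tends to $f$ in $L^2$. Also, for large $k$, $\chi_k$ takes each of the values $\sigma_k$ and $\sigma_k+1$ with probability at least $1/4$. Therefore
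$$\zeta^{t_k+\sigma_k}\to1\qquad\text{and}\qquad\zeta^{t_k+\sigma_k+1}\to1.$$
So $\zeta=1$, and $f$ is constant. Thus the fibre is weakly mixing.

**Conclusion 3.** Suppose $(\gamma,m,n)$ fixes $x\in B$. Since $T$ is central, we may assume that layer $0$ of $x$ is not a spacer. Then layer $n$ is not a spacer either.

Deleting the spacers gives $x_0\in B_0$ fixed by $(\gamma,m,n')$, where $n'=0$ only if $n=0$. The group $\mathbb Z^2$ acts freely on $O$, and $G$ does not change $o(x_0)$. Hence $m=n'=0$, and so $n=0$. Then $\gamma$ fixes the clock sequence of $x_0$, and (C2) gives $\gamma=1_G$.

This completes the proof of Theorem 1. ∎

## References

[AS] N. Aubrun and M. Sablik, *Simulation of effective subshifts by two-dimensional subshifts of finite type*, Acta Appl. Math. 126 (2013).

[B] S. Barbieri, *A geometric simulation theorem on direct products of finitely generated groups*, arXiv:1706.00626.

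[BF] A. Bernshteyn and J. Frisch, *Flows with minimal subdynamics*, arXiv:2509.03139.

[BS] S. Barbieri and M. Sablik, *A generalization of the simulation theorem for semidirect products*, arXiv:1608.00357.

[BSS] S. Barbieri, M. Sablik and V. Salo, *Soficity of free extensions of effective subshifts*, arXiv:2309.02620.

[C] R. V. Chacon, *Weakly mixing transformations which are not strongly mixing*, Proc. Amer. Math. Soc. 22 (1969).

[CGPV] A. Callard, P. Guillon, L. Paviet Salomon and P. Vanier, *Pimp my fixpoint: sofic realization of multidimensional substitution-based shift spaces*, arXiv:2609.28207.

[DR] B. Durand and A. Romashchenko, *The expressiveness of quasiperiodic and minimal shifts of finite type*, Ergodic Theory Dynam. Systems 41 (2021).

[DRS] B. Durand, A. Romashchenko and A. Shen, *Fixed-point tile sets and their applications*, J. Comput. System Sci. 78 (2012).

[GS] S. Gangloff and M. Sablik, *Simulation of minimal effective dynamical systems on the Cantor sets by minimal tridimensional subshifts of finite type*, arXiv:1806.07799.

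[H] M. Hochman, *On the dynamics and recursive properties of multidimensional symbolic systems*, Invent. Math. 176 (2009).

[J] E. Jeandel, *Aperiodic subshifts of finite type on groups*, preprint, 2015.
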